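\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\bbF}{{\mathbb F}}
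\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfN}{{\mathbf N}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\St}{{\mathsf{St}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Adequate subgroups and primitive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite irreducible linear group in characteristic $p$ is adequate, in the sense of Thorne, if two first cohomology groups vanish and its semisimple elements span the full matrix algebra. Taylor asked whether the spanning condition follows from the others. Guralnick gave imprimitive counterexamples and posed the question again for primitive groups. We show that for every prime $p$ there are infinitely many primitive groups which satisfy the cohomological conditions but not the spanning condition. If $p$ is odd and not a Fermat prime, they can be taken to be simple, of degree prime to $p$, and with Sylow $p$-subgroups of order $p$. This answers Guralnick's question in the negative. We also show that spanning fails in the defining characteristic, in every rank, for the Steinberg modules of $\Sp_{2n}(2)$ and $\Sp_{2n}(3)$.
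\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group, and let $\rho:G\to\GL(V)$ be an irreducible representation over $k$. Following Thorne \cite{T,T2} and Guralnick, Herzig and Tiep \cite{GHT2}, we call the pair $(G,V)$ {\it adequate} if:
\begin{enumerate}[\rm({A}1)]
\item $H^1(G,k)=0$;
\item $H^1(G,\End(V)/k)=0$;
\item the semisimple elements of $\rho(G)$ span $\End(V)$.
\end{enumerate}
The pair is {\it weakly adequate} if (A3) holds. The original definition in \cite{T} also required that $p\nmid\dim V$, and in that case (A1) and (A2) together say that $\Ext^1_G(V,V)=0$. In automorphy lifting theorems, (A3) is the condition that supplies Taylor--Wiles primes; see \cite[Lemma 1]{GHTT} for the form in which it is used.

Condition (A3) is a modular version of Burnside's lemma, and it is known to hold in many situations. We recall three of them.

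\begin{theorem}\label{known}
Let $V$ be a faithful irreducible $kG$-module. Then $(G,V)$ is weakly adequate in each of the following cases.
\begin{enumerate}[\rm(i)]
\item {\rm \cite{GHT1}} $\dim V<p$.
\item {\rm \cite[Theorem 1.7]{GHT2}} $\dim V=p>3$, and $G$ has no abelian normal subgroup of index $p$.
\item {\rm \cite{G2}} $G$ is $p$-solvable and $V$ is primitive.
\end{enumerate}
\end{theorem}

It also holds for all irreducible modules of $\SL_2(q)$, $q>3$, in the defining characteristic \cite[Proposition 9.1]{GHT2}, and for a fixed irreducible module of a connected reductive group restricted to the points over a large enough finite field \cite[Theorem 11.5]{GHT2}.

Taylor asked whether (A3) is a consequence of the other conditions. Guralnick \cite[\S5]{G2} showed that it is not, using modules induced from a subgroup one of whose cosets contains no $p'$-element (see also \cite{GG}). He then raised the following problem.

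\begin{question}[{\cite[Question 5.5]{G2}}]\label{question}
Suppose that $V$ is primitive, that $p\nmid\dim V$, and that $H^1(G,k)=\Ext^1_G(V,V)=0$. Must $(G,V)$ be adequate?
\end{question}

To our knowledge, only one primitive module failing (A3) has been recorded. It is the projective module of dimension $2^{11}$ for the Tits group in characteristic $2$, where there are fewer than $(\dim V)^2$ elements of odd order \cite[\S1]{G2}. Its dimension is even, so it does not bear on Question \ref{question}. The scarcity of examples is cited in \cite[\S1]{GHT2} as evidence that weak adequacy holds very widely.

We prove that primitive counterexamples exist in abundance in every characteristic, and that the answer to Question \ref{question} is negative even for simple groups.

\begin{theorem}\label{main}
Let $p$ be any prime. There are infinitely many finite groups $G$ with a faithful primitive irreducible $kG$-module $V$ that satisfies {\rm(A1)} and {\rm(A2)} but is not weakly adequate. Moreover:
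\begin{enumerate}[\rm(i)]
\item If $p$ is odd and not a Fermat prime, one can require that $G$ be simple, that $|G|_p=p$, and that $p\nmid\dim V$.
\item If $p=2$ or $3$, one can require that $G$ be simple of Lie type in characteristic $p$.
\end{enumerate}
\end{theorem}

The theorem is assembled from three constructions. The first gives part (i).

\begin{theorem}\label{unitary}
Let $n\geq3$ be odd, let $q$ be a prime power whose multiplicative order modulo $p$ is $2n$, and let $S=\PSU_n(q)$. Then the reduction modulo $p$ of the Steinberg representation of $S$ has a composition factor $V$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $V$ is primitive and $\dim V\equiv\pm(n+1)/2\pmod p$. In particular, $p\nmid\dim V$.
\item $H^1(S,k)=\Ext^1_S(V,V)=0$.
\item The span of the semisimple elements of $S$ has codimension at least $(q^n-q)/(q+1)$ in $\End(V)$.
\end{enumerate}
If $n=3$, then $\dim V=q^3-1$.
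\end{theorem}

These examples can be quite small. One is $\PSU_3(3)$ in dimension $26$ and characteristic $7$. More generally, if $p=q^2-q+1>3$ with $q$ a prime power, then $\dim V<(\sqrt p+1)^3$. For such primes, Theorem \ref{known}(i) cannot be extended much beyond dimension $p^{3/2}$, even for simple groups.

The proof rests on a fact from ordinary character theory. Frame noticed that $\PSU_3(3)$ has an irreducible character which does not occur in the conjugation representation. Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved that the same happens for the smallest Weil character of $\PSU_n(q)$ when $\gcd(n,2(q+1))=1$, and for no other character of a simple group of Lie type. We show that modulo $p$ this missing module reappears as a quotient of $\End(V)$, and that every $p'$-element maps to zero in it.

Next we turn to the defining characteristic.

\begin{theorem}\label{symplectic}
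Let $p\in\{2,3\}$ and $n\geq1$. The Steinberg module of $\Sp_{2n}(p)$ in characteristic $p$ is not weakly adequate. If $n\geq4$, then as a module for the simple group $\PSp_{2n}(p)$ it is primitive and satisfies {\rm(A1)} and {\rm(A2)}.
\end{theorem}

Thus the exceptions $\SL_2(2)$ and $\SL_2(3)$ in \cite[Proposition 9.1]{GHT2} are the first members of two infinite families. The last construction covers the Fermat primes.

\begin{theorem}\label{linear}
Let $q\equiv1\pmod p$ be a prime power and let $S=\PSL_{p+1}(q)$.
\begin{enumerate}[\rm(i)]
\item There is an irreducible $kS$-module $W$ which is not weakly adequate.
\item If $p>2$, then $W\otimes W\otimes W$ extends from $S^3$ to a faithful primitive module for a group $S^3.2^2$. This module satisfies {\rm(A1)} and {\rm(A2)} but is not weakly adequate.
\end{enumerate}
\end{theorem}

In Theorems \ref{symplectic} and \ref{linear} the dimension is divisible by $p$. We do not settle Question \ref{question}, with its condition $p\nmid\dim V$, for $p=2$ or for Fermat primes.

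In \S\ref{sec:cyclic} we give a criterion for the failure of weak adequacy in groups with cyclic Sylow $p$-subgroups. It is applied in \S\ref{sec:unitary} to prove Theorem \ref{unitary}. Theorem \ref{symplectic} is proved in \S\ref{sec:symplectic}, and Theorems \ref{linear} and \ref{main} in \S\ref{sec:linear}.

\medskip
{\bf Notation.} For a $kG$-module $X$ and $H\leq G$, we write $X_H$ for the restriction and $X^H$ for the fixed points. An irreducible module is {\it primitive} if it is not induced from a proper subgroup. Tate cohomology is denoted by $\hat H^i$. The group $G$ acts on $\End(V)$ by conjugation, and we write $g$ for $\rho(g)$. The span of the $p'$-elements of $G$ in $\End(V)$ is a $G$-submodule $\cM$, and (A3) says that $\cM=\End(V)$. If $\Psi:\End(V)\to L$ is a $G$-homomorphism, then
\begin{equation}\label{fixed}
\Psi(g)\in L^{\bfC_G(g)}\quad\mbox{for all }g\in G.
\end{equation}

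\section{Groups with cyclic Sylow subgroups}\label{sec:cyclic}

In this section $p>2$, and we assume that $G$ has a cyclic Sylow $p$-subgroup $P\neq1$ and an abelian subgroup $T$ such that
\begin{equation}\label{hyp}
\bfC_G(x)=T\quad\mbox{for all }1\neq x\in P.
\end{equation}
Put $r=|P|$, $N=\bfN_G(P)$ and $e=[N:T]$, and write $T=P\times T'$. Then $e\mid(p-1)$ and $N/T'=P\rtimes C$ with $C$ cyclic of order $e$. Let $J$ be the radical of $kP$. The group $C$ acts on $J/J^2$ through a faithful linear character $\tau$, which we also view as a character of $N$.

By (\ref{hyp}), distinct conjugates of $P$ intersect trivially. We use the following standard facts; see \cite[\S\S5, 6, 10, 14, 17]{Alp}.

$\bullet$ Restriction from $G$ to $N$ is an isomorphism on Tate cohomology.

$\bullet$ If $X$ is a non-projective indecomposable $kG$-module, then $X_N$ is the direct sum of a projective module and one non-projective indecomposable module $f(X)$, the Green correspondent. If $X$ lies in the principal block, then $T'$ acts trivially on $f(X)$.

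$\bullet$ The indecomposable $k[N/T']$-modules are the modules $(kP/J^a)\otimes\tau^c$ with $1\leq a\leq r$. Such a module is uniserial, with composition factors $\tau^c,\tau^{c+1},\ldots,\tau^{c+a-1}$ from the top, and it is projective exactly when $a=r$.

For a non-projective irreducible module $V$ in the principal block, set
$$m(V)=\min(a,r-a),\quad\mbox{where }a=\dim f(V).$$
Equivalently, $0<m(V)<r/2$ and $\dim V\equiv\pm m(V)\pmod r$.

\begin{lemma}\label{ext}
Let $V$ be a non-projective irreducible module in the principal block of $G$, and let $A=f(V)$. For every integer $d$,
$$\dim H^1(N,\End(A)\otimes\tau^d)=|\{j:1\leq j\leq m(V),\ j\equiv d\!\!\pmod e\}|.$$
In particular, $\Ext^1_G(V,V)=0$ if $m(V)<e$.
\end{lemma}

\begin{proof}
As $T'$ and $C$ are $p'$-groups, the cohomology group in question is $(\Ext^1_P(A,A)\otimes\tau^d)^C$. Choose $x\in J\setminus J^2$ on which $C$ acts through $\tau$, so that $kP=k[x]/(x^r)$. Twisting $A$ by a power of $\tau$ does not change $\End(A)$, so we may take $A=kP/(x^a)$. We have the $C$-equivariant projective resolution
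$$\cdots\longrightarrow kP\otimes\tau^r\xrightarrow{\ x^{r-a}\ }kP\otimes\tau^a\xrightarrow{\ x^a\ }kP\longrightarrow A\longrightarrow0.$$
Since $x^a$ annihilates $A$, it follows that
$$\Ext^1_P(A,A)\cong\Ker(x^{r-a}:A\to A)\otimes\tau^{-a}.$$
The kernel has basis $x^{a-j}$, $1\leq j\leq m(V)$. Hence $C$ acts on $\Ext^1_P(A,A)$ through the characters $\tau^{-j}$, $1\leq j\leq m(V)$, and the formula follows. The last statement is the case $d=0$, because $\Ext^1_G(V,V)\cong H^1(N,\End(A))$.
\end{proof}

\begin{prop}\label{criterion}
Assume {\rm(\ref{hyp})} and that $e$ is odd. Let $L$ be a self-dual irreducible $kG$-module such that
\begin{enumerate}[\rm(i)]
\item $L^{\bfC_G(g)}=0$ whenever $\bfC_G(g)$ is a $p'$-group, and
\item $\dim L^{T'}=r-1$.
\end{enumerate}
Let $V$ be a non-projective irreducible module in the principal block with $m(V)\geq(e+1)/2$. Then there is a surjective $G$-homomorphism $\Psi:\End(V)\to L$ with $\Psi(\cM)=0$.
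\end{prop}

\begin{proof}
(a) We first determine $f(L)$. The subspace $L^{T'}$ is a direct summand of $L_N$ of dimension $r-1$, so it has no nonzero projective summand. Hence $L$ is not projective, and
$$f(L)=L^{T'}\cong(kP/J^{r-1})\otimes\tau^c$$
for some $c$. Since $e\mid(r-1)$, this module has head $\tau^c$ and socle $\tau^{c-1}$. It is self-dual because $L$ is, so $2c\equiv1\pmod e$, and we may take $c=(e+1)/2$. Its projective cover gives an exact sequence of $kN$-modules
\begin{equation}\label{cover}
0\longrightarrow\tau^c\longrightarrow kP\otimes\tau^c\longrightarrow f(L)\longrightarrow0.
\end{equation}

\smallskip
(b) Write $V_N=A\oplus Y$ with $A=f(V)$ and $Y$ projective. Projective summands do not contribute to Tate cohomology, and $\End(A)$ is self-dual. Using (\ref{cover}) to shift dimension, we get
$$\hat H^0(G,\Hom(\End(V),L))\cong\hat H^0(N,\End(A)\otimes f(L))\cong H^1(N,\End(A)\otimes\tau^c).$$
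The last group is nonzero by Lemma \ref{ext}, as $1\leq c\leq m(V)$. The first group is a quotient of $\Hom_G(\End(V),L)$. So there is a nonzero $G$-homomorphism $\Psi:\End(V)\to L$, and it is surjective since $L$ is irreducible.

\smallskip
(c) Let $g\in G$ be a $p'$-element. If $\bfC_G(g)$ is a $p'$-group, then $\Psi(g)=0$ by (\ref{fixed}) and (i). Otherwise $g$ centralizes an element of order $p$, and after conjugating we may assume by (\ref{hyp}) that $g\in T'$.

Now $g$ acts trivially on $A$ and commutes with $T$. Therefore the endomorphism $g-1$ of $V$ lies in $\End(Y)^T$, where $\End(Y)$ is viewed as an $N$-summand of $\End(V)$. Since $\End(Y)$ is a projective $kT$-module, there is $z\in\End(Y)^{T'}$ with
$$g-1=\sum_{u\in P}uzu^{-1}.$$
Thus $\Psi(g-1)=\sum_{u\in P}u\,\Psi(z)$, with $\Psi(z)\in L^{T'}$. The element $\sum_{u\in P}u$ spans $J^{r-1}$, so it annihilates $L^{T'}$ by (ii). Hence $\Psi(g)=\Psi(1)\in L^G$. Finally $L^G=0$, because $L$ is irreducible of dimension at least $r-1>1$.
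\end{proof}

\section{Unitary groups}\label{sec:unitary}

Let $n\geq3$ be odd and let $G=\GU_n(q)$, with natural module $E=\bbF_{q^2}^n$. The class function
\begin{equation}\label{weil}
\omega(g)=(-1)^n(-q)^{\dim_{\bbF_{q^2}}\Ker(g-1)}
\end{equation}
is a character of $G$, the reducible Weil character. The part of $\omega$ on which $\bfZ(G)$ acts trivially is a real irreducible character $\zeta$ of degree $(q^n-q)/(q+1)$; see \cite{Ger} and \cite[\S4]{TZ}.

The next lemma is the version for $\GU_n(q)$ of the exceptional case of \cite[Theorem 1.1]{HSTZ}. We give a proof, since we need it without the condition $\gcd(n,q+1)=1$.

\begin{lemma}\label{missing}
For every $g\in G$, the restriction of $\omega$ to $\bfC_G(g)$ does not contain the trivial character.
\end{lemma}

\begin{proof}
By the description of conjugacy classes in unitary groups \cite{Wall}, $E$ is an orthogonal sum of $g$-invariant subspaces, each of which is either an indecomposable $\langle g\rangle$-module or a sum of two totally isotropic subspaces in duality. Since $n$ is odd, some summand $E_1$ has odd dimension, and it must be of the first kind. Let $R$ be the subalgebra of $\End(E_1)$ generated by $g$. Then $R\cong\bbF_{q^2}[t]/(\phi^j)$ with $\phi$ irreducible, say of degree $d$, and $E_1$ is a free $R$-module of rank one. Both $d$ and $j$ are odd. Put $y=q^d$, and let $\fm$ be the maximal ideal of $R$.

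The adjoint map $h\mapsto h^*$ is an involution of $R$ which is nontrivial on $\bbF_{q^2}$. So $R=\bbF_{q^2}\otimes_{\bbF_q}R_0$, where $R_0$ is the fixed ring. On the successive quotients of the filtration $R^\times\supset1+\fm\supset1+\fm^2\supset\cdots$, the map $h\mapsto hh^*$ induces the norm, respectively the trace, from $\bbF_{y^2}$ to $\bbF_y$. These maps are surjective. Hence the group $H=\{h\in R:hh^*=1\}$ satisfies
$$|H|=(y+1)y^{j-1},\qquad|H\cap(1+\fm^i)|=y^{j-i}\quad(1\leq i\leq j).$$

Letting $H$ act trivially on $E_1^\perp$, we view it as a subgroup of $\bfC_G(g)$. If $i\leq j$ is maximal with $h-1\in\fm^i$, then $h$ has a fixed space of dimension $di$ on $E_1$, and $(-q)^{di}=(-y)^i$. So by (\ref{weil}), $\sum_{h\in H}\omega(h)$ is a multiple of
$$y^j+\sum_{i=1}^{j-1}(y^{j-i}-y^{j-i-1})(-y)^i+(-y)^j=(y^j-y^{j-1})\sum_{i=1}^{j-1}(-1)^i=0,$$
where both equalities use that $j$ is odd. Thus $\omega_H$ has no trivial constituent.
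\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
The hypothesis gives $p\equiv1\pmod{2n}$, and $-q$ has order $n$ modulo $p$. It also excludes $(n,q)=(3,2)$, so $S$ is simple.

\smallskip
(a) We check that $G=\GU_n(q)$ satisfies (\ref{hyp}) with $e=n$. Identify $E$ with $\bbF_{q^{2n}}$, and let $T\leq G$ be the cyclic group of multiplications by the elements of order dividing $q^n+1$. Among the factors $q^i-(-1)^i$ of $|G|$, only the one with $i=n$ is divisible by $p$. So $T$ contains a Sylow $p$-subgroup $P$ of $G$. Every $1\neq x\in P$ generates $\bbF_{q^{2n}}$ over $\bbF_{q^2}$. Hence $\bfC_G(x)=T$, and $\bfN_G(P)/T$ is the Galois group of this extension, of order $n$. We keep the notation of \S\ref{sec:cyclic}. Note that $\bfZ(G)\leq T'$, since $p\nmid(q+1)$.

\smallskip
(b) Let $L$ be a reduction of $\zeta$ modulo $p$. The perfect group $\SU_n(q)$ acts nontrivially on $L$, and hence on some composition factor of $L$. By \cite{LaS} that factor has dimension at least $(q^n-q)/(q+1)$. So $L$ is irreducible, and it is self-dual because $\zeta$ is real.

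If $H\leq G$ is a $p'$-group, then $\dim L^H$ is the multiplicity of $1_H$ in $\zeta_H$. Thus condition (i) of Proposition \ref{criterion} follows from Lemma \ref{missing}. By (\ref{weil}), $\omega(t)=-1$ for $1\neq t\in T$, so $\omega_T+1_T$ is the regular character of $T$. As $\bfZ(G)\leq T'$, we get $\dim L^{T'}=[T:T']-1=r-1$, which is condition (ii).

\smallskip
(c) Let $\chi_i$, $0\leq i\leq n-1$, be the unipotent character of $G$ labeled by the partition $(n-i,1^i)$. Thus $\chi_0=1_G$ and $\chi_{n-1}$ is the Steinberg character. By \cite[\S6]{FS} (see also \cite[\S7.2]{GHT2}), the Brauer tree of the principal block is the line with consecutive vertices
$$\chi_0,\ \chi_2,\ \ldots,\ \chi_{n-1},\ \chi_{\rm exc},\ \chi_{n-2},\ \ldots,\ \chi_3,\ \chi_1,$$
where $\chi_{\rm exc}$ is the exceptional vertex. Let $V$ be the irreducible module labeling the edge between $\chi_{n-1}$ and $\chi_{\rm exc}$. The sum of two adjacent non-exceptional characters is the character of a projective module, so $\chi_{2i}(1)\equiv(-1)^i\pmod r$. Therefore
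$$\dim V=\chi_{n-1}(1)-\chi_{n-3}(1)+\cdots\pm\chi_0(1)\equiv\pm\frac{n+1}2\pmod r.$$
In particular, $\dim V=q^3-1$ when $n=3$. Since $r\geq2n+1$, we have $m(V)=(n+1)/2$. By Proposition \ref{criterion}, the $p'$-elements of $G$ span a subspace of codimension at least $\dim L$ in $\End(V)$.

\smallskip
(d) We now pass to $G_0=\SU_n(q)$. We have $P\leq G_0$ and $G=G_0T$. By Clifford's theorem, $V_{G_0}$ is a direct sum of irreducible modules which are conjugate under $T$, and these have isomorphic restrictions to $P$. But $V_P$ has exactly one non-projective indecomposable summand. So $V_{G_0}$ is irreducible. It lies in the principal block, hence $\bfZ(G_0)$ acts trivially and $V$ is a $kS$-module. Part (iii) now follows from (c).

Since $G=G_0T$, the group $G_0$ also satisfies (\ref{hyp}) with $e=n$. As $m(V)<n$, Lemma \ref{ext} shows that $\Ext^1_{G_0}(V,V)=0$. Hence $\Ext^1_S(V,V)=0$, and $H^1(S,k)=0$ because $S$ is perfect. This proves (ii).

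\smallskip
(e) It remains to prove primitivity. Suppose that $V$ is induced from a proper subgroup $H$ of $G_0$, which we may take to be maximal. If $(n,q)=(3,3)$, then $[G_0:H]\geq28>\dim V$ by \cite{Atlas}, which is absurd. In all other cases $S$ has no exceptional Schur multiplier and only one defining characteristic. For such groups, \cite[Theorem 6.1]{HHM} states that a maximal subgroup from which an irreducible cross-characteristic module is induced must be parabolic. But elements of order $p$ are irreducible on $E$, so proper parabolic subgroups have index divisible by $p$. This contradicts $p\nmid\dim V$.
\end{proof}

\begin{example}
For $(q,p)=(3,7)$, $(4,13)$, $(7,43)$ and $(9,73)$, the group $\PSU_3(q)$ gives counterexamples to Question \ref{question} in dimensions $26$, $63$, $342$ and $728$. For $\PSU_5(2)$ and $p=11$, the dimension is $1024-120+1=905$. A count of elements does not detect the failure: $\PSU_3(3)$ has $4320$ elements of order prime to $7$, while $26^2=676$.
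\end{example}

\section{Steinberg modules of symplectic groups}\label{sec:symplectic}

Let $p\in\{2,3\}$, and let $E=k^{2n}$ carry the standard symplectic form, with symplectic basis $e_1,\ldots,e_{2n}$. Put $\cG=\Sp(E)$. We write $F$ for the maps on $E$ and on $\cG$ that raise all coordinates to the $p$th power, so that $G=\cG^F=\Sp_{2n}(p)$. Let $E^{(1)}$ be the space $E$ with $g\in\cG$ acting as $F(g)$.

We use the diagonal maximal torus, and a Borel subgroup for which $e_1$ is a highest weight vector, of weight $\varpi_1$. Let $\St$ be the Steinberg module of $\cG$, with highest weight $\sigma$ and highest weight vector $v$. Its restriction to $G$ is the Steinberg module of $G$. Finally, set
$$L=\Sym^{p-1}(E).$$
We construct a $G$-homomorphism $\End(\St)\to L$ from a $\cG$-homomorphism involving a Frobenius twist. This device underlies the multiplicity formulas of Chastkofsky \cite{Cha} and Jantzen \cite{Jan1}.

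By \cite[II.3.19]{Jan2}, $\St\otimes E^{(1)}$ is the Weyl module with highest weight $\sigma+p\varpi_1$. The universal property of Weyl modules \cite[II.2.13]{Jan2} gives a $\cG$-homomorphism
$$\Phi:\St\otimes E^{(1)}\to\St\otimes L\otimes E,\qquad\Phi(v\otimes e_1)=v\otimes e_1^{p-1}\otimes e_1.$$
For $A\in\End(\St)$, let $\Theta(A):E\to L\otimes E$ be the partial trace over $\St$ of the linear map $(A\otimes1\otimes1)\circ\Phi$. Then
\begin{equation}\label{theta}
\Theta(gAg^{-1})=g\circ\Theta(A)\circ F(g)^{-1}\quad\mbox{for all }g\in\cG.
\end{equation}
Let $\Psi(A)\in L$ be the partial trace of $\Theta(A)$ over $E$. That is, for any basis $(f_i)$ of $E$ with dual basis $(f_i^*)$,
\begin{equation}\label{psi}
\Psi(A)=\sum_{i=1}^{2n}(1\otimes f_i^*)\,\Theta(A)f_i.
\end{equation}
Since $F(g)=g$ for $g\in G$, (\ref{theta}) shows that $\Psi:\End(\St)\to L$ is a $G$-homomorphism.

\begin{lemma}\label{terms}
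Suppose that $A\in\End(\St)$ commutes with an $F$-stable maximal torus $\cT$ of $\cG$, and that $(f_i)$ is a basis of $\cT$-weight vectors in $E$. Then the $i$th term of {\rm(\ref{psi})} is a multiple of $f_i^{p-1}$, and it is zero unless $F(f_i)\in kf_i$.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the weight of $f_i$. The $\xi_i$ are distinct, and they are the elements of a basis of the character group of $\cT$ together with their negatives. Let $\|\cdot\|$ be the sum of the absolute values of the coordinates in this basis.

For $t\in\cT$ we have $F(t)F(f_j)=\xi_j(t)^pF(f_j)$. So $F$ permutes the lines $kf_j$. Given $i$, choose $j$ with $F(f_j)\in kf_i$. Then $f_i$ has weight $p\xi_j$ in $E^{(1)}$. By (\ref{theta}), the map $\Theta(A):E^{(1)}\to L\otimes E$ is $\cT$-equivariant. Hence the $i$th term of (\ref{psi}) lies in the weight space of $L$ of weight $p\xi_j-\xi_i$.

Every weight $\mu$ of $L$ has $\|\mu\|\leq p-1$. If $j\neq i$, then $\|p\xi_j-\xi_i\|=p+1$, and so the term vanishes. If $j=i$, the weight space is spanned by $f_i^{p-1}$.
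\end{proof}

\begin{proof}[Proof of Theorem \ref{symplectic}]
(a) First we show that $\Psi\neq0$. Let $A$ be the projection of $\St$ onto $kv$ along the other weight spaces. Then $\Theta(A)e_1=e_1^{p-1}\otimes e_1$. Apply Lemma \ref{terms} to the diagonal torus and the basis $(e_i)$. The terms of (\ref{psi}) lie in distinct weight spaces of $L$, and the first one is $e_1^{p-1}$. So $\Psi(A)\neq0$.

\smallskip
(b) Let $s\in G$ be semisimple. It lies in an $F$-stable maximal torus, so Lemma \ref{terms} applies to $A=s$. If $F(f_i)\in kf_i$, then the eigenvalue $a$ of $s$ on $f_i$ satisfies $a^p=a$. Writing $E_a$ for the $a$-eigenspace of $s$, we obtain
$$\Psi(s)\in\bigoplus_{a\in\bbF_p^\times}\Sym^{p-1}(E_a).$$
Since $p\leq3$, each such $a$ equals $\pm1$. Thus $E_a$ is $F$-stable and non-degenerate, and $\bfC_G(s)$ contains $G_a:=\Sp(E_a)^F$.

The group $G_a$ has no nonzero fixed vector on $\Sym^{p-1}(E_a)$. This is clear for $p=2$. For $p=3$ and $E_a\neq0$, Schur's lemma shows that $(E_a\otimes E_a)^{G_a}$ is one-dimensional, and it is spanned by an alternating tensor. It now follows from (\ref{fixed}) that $\Psi(s)=0$. Together with (a), this gives $\cM\neq\End(\St)$.

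\smallskip
(c) Let $n\geq4$ and $S=\PSp_{2n}(p)$. By a theorem of Seitz \cite[Theorem 2]{S2} (see also \cite[Theorem 1.1]{HHM}), the only quasisimple groups of Lie type with an imprimitive irreducible module in the defining characteristic are covers of $\PSL_2(5)$, $\PSL_2(7)$, $\PSL_3(2)$, $\PSp_4(3)$ and ${}^2\mathrm{G}_2(3)'$. So $\St$ is primitive. The Schur multiplier of $S$ has order prime to $p$ \cite[Theorem 5.1.4]{KL}, whence $H^1(S,k)=H^2(S,k)=0$. Since $\End(\St)$ is projective, we get $H^1(S,\End(\St)/k)\cong H^2(S,k)=0$.
\end{proof}

\section{Induced modules and their tensor products}\label{sec:linear}

In this section $q\equiv1\pmod p$. Let $K=\GL_p(q)$ and $Z=\bfZ(K)$, and let $K_0\geq Z$ be the normal subgroup of index $p$ consisting of the elements whose determinant is a $p$th power. A $kK$-module is {\it cuspidal} if it has no nonzero vector fixed by the unipotent radical of a proper parabolic subgroup.

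Let $k[\eps]$ be the ring of dual numbers. We view a self-extension of an irreducible module as a lift of that module to $k[\eps]$, and take its traces over $k[\eps]$. By \cite[Th\'eor\`eme 1]{Car}, the extension splits if and only if all these traces lie in $k$.

The module in the next lemma is well known; for its splitting over $K_0$, compare \cite{KT}.

\begin{lemma}\label{cuspidal}
There is an irreducible $kK$-module $U$ of dimension $\prod_{i=1}^{p-1}(q^i-1)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $U$ is cuspidal and self-dual, $Z$ acts trivially on $U$, and regular unipotent elements have trace $(-1)^{p-1}$.
\item $U=\Ind_{K_0}^K(U_0)$ for some $kK_0$-module $U_0$.
\item If $p>2$, then every self-extension of $U$ on which $Z$ acts trivially splits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T\cong\bbF_{q^p}^\times$ be a Singer subgroup of $K$, and let $\eta$ be a complex linear character of $K$ with kernel $K_0$. Then $\eta_T$ has order $p$ and is trivial on $Z$, the $(q-1)$-torsion of $T$. So there is a character $\theta$ of $T$, of $p$-power order, with $\theta^{q-1}=\eta_T$. The conjugates $\theta^{q^i}=\theta\eta_T^i$, $0\leq i<p$, are distinct.

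By \cite{Gr}, $\theta$ determines a cuspidal irreducible character $\pi_\theta$ of $K$ of the stated degree, with value $(-1)^{p-1}$ on regular unipotent elements, and
$$\pi_\theta\eta=\pi_{\theta\eta_T}=\pi_{\theta^q}=\pi_\theta.$$
Hence $\pi_\theta$ is induced from $K_0$. Let $U$ be the reduction modulo $p$ of an induced lattice affording $\pi_\theta$. Cuspidal characters of general linear groups remain irreducible modulo primes not dividing $q$ \cite{Jam}, so $U$ is irreducible. Since $\theta$ has $p$-power order, $Z$ acts trivially on $U$, and $\pi_\theta$ agrees on $p'$-elements with $\overline{\pi}_\theta=\pi_{\theta^{-1}}$. This proves (i) and (ii).

\smallskip
(b) Let $p>2$, and let $D$ be a self-extension of $U$ on which $Z$ acts trivially. We show that $\tr_D(g)\in k$ for all $g\in K$. As $p$ is prime, there are three possibilities for the characteristic polynomial of $g$.

Suppose it is a product of two coprime polynomials of positive degree. Then $g$ lies in a Levi subgroup of a proper parabolic subgroup, with unipotent radical $Y$ say, and $\bfC_Y(g)=1$. All elements of $gY$ are therefore conjugate to $g$. Since $Y$ is a $p'$-group and $D^Y=0$, we get $|Y|\tr_D(g)=\sum_{y\in Y}\tr_D(gy)=0$.

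If it is a power of a linear polynomial, then $g$ is a $p'$-element modulo $Z$, so $D$ splits over $\langle g\rangle$.

If it is irreducible, we may assume that $g\in T$. Since $p>2$, the $p$-part of $|T/Z|=(q^p-1)/(q-1)$ is $p$. Also $K=K_0T$, so $(T\cap K_0)/Z$ is a $p'$-group. By (ii), $U_T$ is induced from $T\cap K_0$, and hence it is a projective $k[T/Z]$-module. Thus $D$ splits over $T$.
\end{proof}

Let $H=\SL_{p+1}(q)$ and $S=H/\bfZ(H)$. The stabilizer in $H$ of a point $\ell_0$ of projective space is $Q\rtimes K$, where $Q$ is the unipotent radical and $K$ is embedded by $h\mapsto\diag(\det(h)^{-1},h)$. We inflate $U$ to $QK$ and set
$$W=\Ind_{QK}^H(U),\qquad\dim W=\frac{q^{p+1}-1}{q-1}\prod_{i=1}^{p-1}(q^i-1).$$
Since $\bfZ(H)\leq Z$, this is a $kS$-module.

\begin{prop}\label{induced}
We have $W^Q=U$. The module $W$ is irreducible, and $(S,W)$ is not weakly adequate.
\end{prop}

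\begin{proof}
Write $W=\bigoplus_\ell U_\ell$, where $\ell$ runs over the points of projective space and $U_{\ell_0}=U$. If $\ell\neq\ell_0$, the stabilizer of $\ell$ in $Q$ induces on $\bbF_q^{p+1}/\ell$ the unipotent radical of the stabilizer of the point $(\ell_0+\ell)/\ell$. By cuspidality it fixes no nonzero vector of $U_\ell$. Hence $W^Q=U$.

A nonzero submodule $X$ of $W$ has nonzero projection to $U_{\ell_0}$. As $Q$ is a $p'$-group acting trivially on $U_{\ell_0}$, it follows that $X^Q\neq0$. So $X\supseteq U$, and $X=W$.

For the last claim we use the criterion of \cite[Lemma 5.1]{G2}. We have $W=\Ind_{QK_0}^H(U_0)$. Fix $h\in K\setminus K_0$. The component of $g\in H$ in the block $\Hom(U_0,hU_0)$ of $\End(W)$ is zero unless $g\in hQK_0$. Every element of this coset has order divisible by $p$, because $QK_0$ is normal of index $p$ in $QK$. So $\cM$ has zero component in this block.
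\end{proof}

From now on let $p>2$. Let $\gamma$ be the inverse-transpose automorphism, and put $\tilde S=S\rtimes\langle\gamma\rangle$. The module $W$ is self-dual by Lemma \ref{cuspidal}(i), and it extends to $\GL_{p+1}(q)$. In the latter group $\gamma(g)$ is conjugate to $g^{-1}$. So the Brauer character of $W$ is $\gamma$-invariant, and $W$ extends to $\tilde S$. We fix such an extension.

\begin{lemma}\label{rigid}
$\Ext^1_{\tilde S}(W,W)=0$.
\end{lemma}

\begin{proof}
Let $X$ be a self-extension of the $k\tilde S$-module $W$, which we also regard as an $H$-module. Since $Q$ is a $p'$-group, $D:=X^Q$ is a self-extension of $U$ by Proposition \ref{induced}. The natural map $\Ind_{QK}^H(D)\to X$ is an isomorphism, as it is one modulo $\eps$. Since $p\nmid[\tilde S:S]$, it suffices to show that $D$ splits.

By Schur's lemma, each $z\in Z$ acts on $D$ as a scalar $1+\eps\lambda(z)$, where $\lambda:Z\to k$ is a homomorphism to the additive group. Let $z=\diag(a^{-p},aI_p)\in Z$ with $a\neq1$ of $p$-power order, and let $u\in K$ be regular unipotent. Since $a^{-p}\neq a$, we have $\bfC_Q(zu)=1$, so all elements of $zuQ$ are conjugate to $zu$. Averaging over this coset, and using that $u$ is a $p'$-element, we obtain
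$$\tr_X(zu)=\tr_D(zu)=(1+\eps\lambda(z))\tr_U(u)=1+\eps\lambda(z).$$
Now $\gamma(zu)=z^{-1}\gamma(u)$, and $\gamma(u)$ is again regular unipotent in $K$. As $\tr_X$ is $\gamma$-invariant, $\lambda(z)=\lambda(z^{-1})=-\lambda(z)$. Hence $\lambda=0$, and $D$ splits by Lemma \ref{cuspidal}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Part (i) is Proposition \ref{induced}. For (ii), let $G$ be the subgroup of index $2$ in $\tilde S^3$ consisting of the triples with an even number of coordinates outside $S$. Let $N=S_1\times S_2\times S_3=S^3$, so that $G/N\cong C_2^2$. The module $V=W\otimes W\otimes W$ is irreducible and faithful over $N$. It is faithful over $G$ because $\bfC_G(N)=1$.

\smallskip
(a) By Proposition \ref{induced}, there is $0\neq A\in\End(W)$ with $\tr(Ag)=0$ for all $p'$-elements $g\in S$. Every element $(g_1,g_2,g_3)$ of $G$ has a coordinate in $S$. So for every $p'$-element of $G$,
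$$\tr\bigl((A\otimes A\otimes A)(g_1,g_2,g_3)\bigr)=\tr(Ag_1)\tr(Ag_2)\tr(Ag_3)=0.$$
Thus $(G,V)$ is not weakly adequate.

\smallskip
(b) The Schur multiplier of $S$ has order $\gcd(p+1,q-1)$ \cite[Theorem 5.1.4]{KL}, which is prime to $p$. By the K\"unneth formula, and since $G/N$ is a $p'$-group, $H^1(G,k)=H^2(G,k)=0$. Likewise $\Ext^1_N(V,V)$ is the direct sum of three copies of $\Ext^1_S(W,W)$, and $G$ acts on the $i$th copy through its $i$th projection, which maps onto $\tilde S$. By Lemma \ref{rigid},
$$\Ext^1_G(V,V)=\Ext^1_N(V,V)^{G/N}\cong\Ext^1_{\tilde S}(W,W)^{\oplus3}=0.$$
The long exact sequence in cohomology now gives (A2).

\smallskip
(c) Suppose that $V$ is induced from $G_1\leq G$. Since $V_N$ is irreducible, $G=NG_1$. Let $s$ be a primitive prime divisor of $q^p-1$, which exists by Zsigmondy's theorem \cite{Zs}. Then $\dim W$ is prime to $qs$. The index of $M_i:=G_1\cap S_i$ in $S_i$ divides $[G:G_1]$, so it too is prime to $qs$. Hence $M_i$ contains an element of order $s$ and a maximal unipotent subgroup of $S_i$.

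Assume that $M_i\neq S_i$. By Tits' lemma \cite[(1.6)]{S1}, $M_i$ lies in a proper parabolic subgroup. The only proper parabolic subgroups of order divisible by $s$ are the stabilizers of points and of hyperplanes. Since $G=NG_1$, some element of $G_1$ interchanges these two classes of subgroups of $S_i$, and it normalizes $M_i$. So $M_i$ fixes both a point and a hyperplane. They are incident, because $M_i$ contains a maximal unipotent subgroup. But the stabilizer of an incident pair has order prime to $s$, a contradiction.

Therefore $N\leq G_1$, so $G_1=G$ and $V$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=2,3$, Theorem \ref{symplectic} gives the first assertion and part (ii). For any odd $p$, the first assertion follows from Theorem \ref{linear}(ii), since there are infinitely many primes $q\equiv1\pmod p$.

Now let $p$ be odd and not a Fermat prime. Then $p-1$ has an odd divisor $n\geq3$. Choose an integer $a$ of order $2n$ modulo $p$. Replacing $a$ by $a+p$ if necessary, we may assume that $p^2\nmid(a^n+1)$. By Dirichlet's theorem there are infinitely many primes $q\equiv a\pmod{p^2}$. For each of them $|\PSU_n(q)|_p=p$, and Theorem \ref{unitary} provides the required module. Conditions (A1) and (A2) hold there because $p\nmid\dim V$ and $\Ext^1_S(V,V)=0$. This proves (i).
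\end{proof}

\end{document}
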